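# A Smooth Manifold Can Carry Exponentially Many Deformation Types of Calabi-Yau Structure.

Claude

*Autonomous unpublished manuscript*

## §0. Introduction.

By a theorem of Wall [12], a simply connected Calabi-Yau threefold with torsion-free homology is determined up to diffeomorphism by its cubic form, its second Chern class and its third Betti number. This has been used to compare many examples; see for instance [3] and [13]. The diffeomorphism type does not determine the deformation type. Gross [5] constructed two distinct families of threefolds with the same invariants, and Ruan [11] showed that they are not even equivalent under symplectic deformation.

For varieties of general type much more is known. One smooth manifold can carry arbitrarily many families, by work of Libgober and Wood [8] for complete intersections and of Manetti [9] for surfaces. One is led to ask: how many deformation types of Calabi-Yau structure can a single smooth manifold carry? Taking products of the threefolds above does not answer this, since a product never has holonomy $SU(n)$. We know of no earlier examples with holonomy $SU(n)$ showing that the number is unbounded.

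We show that it can grow exponentially with the dimension. For every $k\ge 3$ and every $n\ge 5k+6$, we construct $2^k$ Calabi-Yau $n$-folds which are all diffeomorphic, by diffeomorphisms preserving the Chern classes and an ample class. No two of them are deformation equivalent, either as Kähler manifolds or as symplectic manifolds (Theorem 2.3). They are anticanonical divisors in a tower of $\mathbf P^1$-bundles over a product of a projective space and $k$ fourfolds. Each fourfold can be given either of two complex structures, and the tower prevents a diffeomorphism from permuting the fourfolds.

Three ingredients are borrowed. The comparison of a balanced with an unbalanced scroll, where a hypersurface in the second contains the negative section, is due to Gross [5]. Proving that two hypersurfaces are diffeomorphic by bordism and cancellation is the method of Kreck and Traving [6]. Separating diffeomorphic varieties by counting rational curves is the method of Ruan [11].

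Our dimension grows with $k$. We say nothing about whether the number of deformation types on one manifold is finite, or bounded in a fixed dimension.

*Notation:* We work over $\mathbf C$, and $\mathbf P(\mathcal E)$ is the bundle of rank one quotients of $\mathcal E$. A Calabi-Yau $n$-fold is a simply connected projective manifold $X$ of dimension $n\ge3$ with $K_X=0$ and $h^p(\mathcal O_X)=0$ for $0<p<n$. Its Ricci-flat Kähler metrics then have holonomy $SU(n)$ by [2]. A map is $n$-connected if it is bijective on $\pi_q$ for $q<n$ and surjective on $\pi_n$. For simply connected spaces this can be tested on homology. Coefficients are integral unless we say otherwise, and a class and its pull-backs are denoted by the same letter.

## §1. Two Diffeomorphic Fourfolds.

We will use the following criterion twice.

**Lemma 1.1.** *Let $W$ and $W'$ be simply connected projective manifolds of dimension $n+1\ge4$, and let $X\subseteq W$ and $X'\subseteq W'$ be non-singular divisors. Suppose that*

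*(i) both inclusions are $n$-connected;*

*(ii) some diffeomorphism $W\to W'$ identifies $c_1(\mathcal O(X))$ with $c_1(\mathcal O(X'))$;*

*(iii) $X$ and $X'$ have the same Euler characteristic;*

*(iv) $|X|$ is base-point-free, and some member has a singular point isomorphic to*
$$x_1^3+x_2^7+x_3^2+\cdots+x_{n+1}^2=0.\tag{$*$}$$

*Then $X$ and $X'$ are diffeomorphic.*

Proof: We quote [6], Theorems D and E. Let $B\to BO$ be a fibration whose fibre has no homotopy in degrees $\ge n$. Suppose two closed simply connected $2n$-manifolds, $n\ge 3$, have the same Euler characteristic, and their stable normal bundles admit $n$-connected lifts to $B$ which are bordant. Then the manifolds are diffeomorphic, provided that $n$ is odd or that one of them has two copies of $S^n\times S^n$ as connected summands.

Identify $W'$ with $W$, and put $L=\mathcal O(X)$. Both $X$ and $X'$ are transverse zero loci of $C^\infty$ sections of $L$, so their stable normal bundles are restrictions of $L-TW$. Take the Moore-Postnikov factorization $W\to B\to BO$ of this virtual bundle, with $W\to B$ being $n$-connected and $B\to BO$ as above. By (i), the maps from $X$ and $X'$ to $B$ are $n$-connected. The zero locus in $W\times[0,1]$ of a generic homotopy between the two sections is a bordism between them over $B$.

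It remains to find the summands when $n$ is even. By (iv), the Milnor fibre of $(*)$ embeds in a non-singular member of $|X|$, and hence in $X$. This Milnor fibre is parallelizable and $(n-1)$-connected. Its intersection form is, up to sign, that of the surface singularity $x_1^3+x_2^7+x_3^2$, which is the sum of $E_8$ and two hyperbolic planes (see [1]). By the Whitney trick, standard bases of the two planes are represented by two disjoint pairs of embedded spheres, each pair meeting transversally in one point. The normal bundles of the spheres are stably trivial with Euler number zero, and so are trivial. A neighbourhood of each pair is therefore $S^n\times S^n$ minus a disc. $\bullet$

Now let $\mathcal E_0=\mathcal O^{\oplus2}$ and $\mathcal E_1=\mathcal O(-1)\oplus\mathcal O(1)$ on $\mathbf P^1$. For $e=0,1$, put
$$P_e=\mathbf P(\mathcal E_e\oplus\mathcal O^{\oplus3}).$$
Write $\xi$ for the tautological class and $f$ for the class of a fibre. Let $s_0,s_1$ be a basis of $H^0(f)$, and let $y_1,y_2,y_3\in H^0(\xi)$ come from the last three summands. On $P_1$, the summands of $\mathcal E_1$ give two more coordinates $x\in H^0(\xi+f)$ and $z\in H^0(\xi-f)$. The curve
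$$C=\{y_1=y_2=y_3=z=0\}\subseteq P_1$$
has $\xi\cdot C=-1$ and $f\cdot C=1$.

Let $T_e=\{y_2=y_3=0\}\subseteq P_e$. Take a general $F_e\in|3\xi+f|$, and set $S_e=F_e\cap T_e$. For $e=0$ the linear system is very ample. For $e=1$ it contains all the divisors
$$x^2z+xB+s_0D_0+s_1D_1=0,\tag{$**$}$$
where $B$ is a quadric and $D_0,D_1$ are cubics in $y_1,y_2,y_3,s_0z,s_1z$. These have base locus $C$, and along $C$ the derivative of $(**)$ with respect to $z$ is $x^2\neq0$. So $F_e$ and $S_e$ are non-singular in both cases.

Let $R_e$ be the blow-up of $P_e$ along $T_e$. Thus
$$R_e=\mathbf P(\mathcal E_e\oplus\mathcal O\oplus\mathcal O(b))\longrightarrow\mathbf P^1\times\mathbf P^1,$$
where $b$ is the class of a point on the second factor. The exceptional divisor is given by a section $y'$ of $\xi-b$. Our fourfolds are the inverse images $N_e\subseteq R_e$ of $F_e$. So $N_e$ is the blow-up of $F_e$ along $S_e$, and
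$$-K_{N_e}=A+b,\qquad\text{where }A=\xi+f.$$
The system $|A|$ is base-point-free and birational on $N_e$, and $A+f+b$ is ample. The class $\xi$ is nef on $N_0$, while $N_1$ contains the surface
$$C\times\mathbf P^1=\{y_1=y'=z=0\}.$$

Here and in §2 we choose our general divisors to have real equations. Complex conjugation is then a diffeomorphism acting by $-1$ on all the divisor classes we consider.

**Lemma 1.2.**

*(i) The inclusion $N_e\to R_e$ is $4$-connected, and $h^p(\mathcal O_{N_e})=0$ for $p>0$.*

*(ii) The polynomial relations of degree at most three among $\xi,f,b$ in $H^*(N_e,\mathbf Q)$ are generated by $f^2$, $b^2$ and*
$$\rho=\xi(\xi-b)(3\xi-f).$$

*(iii) There is an orientation-preserving diffeomorphism $N_0\to N_1$ preserving $\xi$, $f$, $b$ and the Chern classes.*

Proof: (i) The exact sequence
$$0\to H_{q-2}(S_e)\to H_q(N_e)\to H_q(F_e)\to0$$
maps to the corresponding sequence for $T_e$, $R_e$ and $P_e$. So for the first claim it is enough to show that $F_e\to P_e$ is $4$-connected and $S_e\to T_e$ is $2$-connected. For $e=0$ this is the Lefschetz theorem, and the second claim holds because $F_0$ is rational.

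For $e=1$ the class $3\xi+f$ is not nef, and we argue directly. The non-singular members of a linear system are isotopic, so we may choose $F=F_1$ and $S=S_1$ separately, as is convenient.

Take $F$ of the form $(**)$, with $B$ general and $D_0,D_1$ general in the ideal $(y_2,y_3)$. Put $u_j=s_jz$ and $w=xz$, and consider the quartic double fourfold
$$V=\{w^2+wB+u_0D_0+u_1D_1=0\}\subseteq\mathbf P(1,1,1,1,1,2).$$
It contains the planes
$$\Pi=\{u_0=u_1=w=0\},\qquad \Pi'=\{u_0=u_1=w+B=0\},\qquad \Pi''=\{y_2=y_3=w=0\}.$$
If $Y=F\cap\{z=0\}$, then these coordinates give an isomorphism
$$F\setminus Y\cong V\setminus(\Pi\cup\Pi').$$

By Bertini's theorem $V$ is non-singular away from $\Pi\cup\Pi''$. It is non-singular along $\Pi$ because $B,D_0,D_1$ have no common zero there. It is non-singular along $\Pi''$ by the symmetry of the linear system which exchanges $(u_0,u_1)$ with $(y_2,y_3)$. Along $Y\setminus C$, the derivatives of $(**)$ with respect to $x,s_0,s_1$ are $B,D_0,D_1$, so $F$ is non-singular too.

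The Lefschetz theorem for double covers ([4], II, 1.2, applied to the complement of the vertex in the weighted projective space) says that $V\to\mathbf P^4$ is $4$-connected. By Poincaré duality,
$$H^5(V)=H^7(V)=0,\qquad H^6(V)=\mathbf Z.$$
Since $F$ is birational to the Fano manifold $V$, it is simply connected and $h^p(\mathcal O_F)=0$ for $p>0$.

The plane $\Pi''$ meets $\Pi$ transversally in one point and is disjoint from $\Pi'$. The involution $w\mapsto-w-B$ exchanges $\Pi$ and $\Pi'$. Hence $H^4(V)\to H^4(\Pi\cup\Pi')=\mathbf Z^2$ is surjective, and so
$$H^5_c(F\setminus Y)=H^7_c(F\setminus Y)=0,\qquad H^6_c(F\setminus Y)=\mathbf Z.$$

The equation of $Y$ is linear in $(x:s_0:s_1)$. Projection to $(y_1:y_2:y_3)$ therefore exhibits $Y\setminus C$ as the complement of the curve $s_0=s_1=B=0$ in a $\mathbf P^1$-bundle over $\mathbf P^2$. Adding or removing a curve does not change $H^5_c$ or $H^6_c$, so $H^5(Y)=0$ and $H^6(Y)=\mathbf Z$. The exact sequence of the pair $(F,Y)$ now gives
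$$H_3(F)=H^5(F)=0,\qquad H_2(F)=H^6(F)=\mathbf Z^2.$$

Next, $F$ contains the scroll $\Sigma=\{x=y_2=y_3=0\}$. The degrees of $(\xi,f)$ on $C$ and on a ruling of $\Sigma$ are $(-1,1)$ and $(1,0)$. So $H_2(F)\to H_2(P_1)$ is surjective, and thus bijective. The degrees of $(\xi^2,\xi f)$ on $\Sigma$, on $\xi^2\cap[F]$ and on $\xi f\cap[F]$ are $(1,1)$, $(1,3)$ and $(3,0)$. These generate $\mathbf Z^2$, so $H_4(F)\to H_4(P_1)$ is surjective. Thus $F\to P_1$ is $4$-connected.

For $S$, take a general equation $(**)$ restricted to $T_1$. The same substitution shows that $S$ is birational to a del Pezzo surface of degree two, so $S$ is simply connected. The divisor $z=0$ on $S$ has an equation $y_1^2(x+\ell(s_0,s_1)y_1)=0$ with $\ell$ linear. Its two components have degrees $(-1,1)$ and $(0,1)$, so $H_2(S)\to H_2(T_1)$ is surjective. This proves (i).

(ii) On $R_e$ we have $f^2=b^2=\xi^3(\xi-b)=0$ and $\xi^3fb=1$. So on $N_e$,
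$$\xi^4=1,\qquad\xi^3f=3,\qquad\xi^3b=1,\qquad\xi^2fb=3.$$
By (i), $H^4(R_e)$ injects into $H^4(N_e)$, which settles degree two. The classes $\xi^3,\xi^2f,\xi^2b,\xi fb$ pair with the basis $(\xi,f,b)$ of $H^2(N_e)$ to give
$$(1,3,1),\qquad(3,0,3),\qquad(1,3,0),\qquad(3,0,0).$$
There is exactly one relation among these vectors, and it is $\rho$.

(iii) The bundles $\mathcal E_0$ and $\mathcal E_1$ are isomorphic as $C^\infty$ complex bundles. This gives a diffeomorphism $R_0\to R_1$ preserving $\xi,f,b$. Since $f^2=0$, in both cases
$$c(N_e)=\frac{(1+f)^2(1+b)^2(1+\xi)^3(1+\xi-b)}{1+3\xi+f},$$
so the Euler characteristics agree.

To check (iv) of Lemma 1.1, take affine coordinates $s$ and $v_1,\dots,v_4$ on $P_0=\mathbf P^1\times\mathbf P^4$, centred at a point outside $T_0$. The polynomial
$$s(v_3-v_2^3)+v_2v_3^2+v_1^3+v_4^2$$
defines a member of $|3\xi+f|$. With $v=v_3-v_2^3$ it becomes
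$$v(s+v_2v+2v_2^4)+v_1^3+v_2^7+v_4^2,$$
which is of type $(*)$. So $N_0$ and $N_1$ are diffeomorphic by Lemma 1.1.

Let $\psi$ be the automorphism of $\mathbf Z\xi\oplus\mathbf Zf\oplus\mathbf Zb$ induced by a diffeomorphism. It preserves up to sign the form
$$(a\xi+cf+db)^4=a^2Q,\qquad Q=\tfrac13\bigl(4(a+9c)(a+3d)-a^2\bigr).$$
As $Q$ is irreducible, $\psi$ preserves the plane $a=0$ and preserves $Q$ up to sign. So it permutes the primitive isotropic vectors $\pm f,\pm b$ of this plane. It also preserves the orthogonal line, which is spanned by $g=9\xi-f-3b$.

After composing with complex conjugation if necessary, we have $\psi(g)=g$. Then $g+\psi(f)+3\psi(b)=9\psi(\xi)$ is divisible by $9$. This forces $\psi(f)=f$ and $\psi(b)=b$, so $\psi$ is the identity. The orientation and the Chern classes are then preserved by the formulas above. $\bullet$

## §2. The Calabi-Yau Manifolds.

Fix $k\ge3$ and $n\ge5k+6$, and put $m=n+1-5k\ge7$. For $\epsilon\in\{0,1\}^k$, start with
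$$N_{\epsilon_1}\times\cdots\times N_{\epsilon_k}\times\mathbf P^m.$$
Write $\xi_i,f_i,b_i,A_i$ for the classes on the $i$th factor, and $\eta_0$ for the hyperplane class of $\mathbf P^m$. For $i=1,\dots,k$ in turn, pass to the $\mathbf P^1$-bundle
$$\mathbf P\bigl(\mathcal O(b_i)\oplus\mathcal O(\eta_{i-1})\bigr)$$
over the previous stage, and call its tautological class $\eta_i$. The result is a simply connected projective manifold $W_\epsilon$ of dimension $n+1$.

Set $\lambda_i=\eta_i-b_i$ and $\mu_i=\eta_i-\eta_{i-1}$. The $i$th stage adds the relation $\lambda_i\mu_i=0$ to the cohomology ring, and multiplies the total Chern class by $(1+\lambda_i)(1+\mu_i)$. In particular,
$$-K_{W_\epsilon}=\sum_{i=1}^kA_i+m\eta_0+\eta_1+\cdots+\eta_{k-1}+2\eta_k.$$
All the classes $A_i,f_i,b_i,\eta_i$ are base-point-free, and their sum
$$L=\eta_0+\sum_{i=1}^k(A_i+f_i+b_i+\eta_i)$$
is ample.

Let $X_\epsilon$ be a general member of $|-K_{W_\epsilon}|$. If $\epsilon_i=1$, let $G_i\subseteq W_\epsilon$ be the inverse image of the surface $C\times\mathbf P^1$ in the $i$th factor. It has codimension two.

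**Lemma 2.1.** *The inclusion $X_\epsilon\to W_\epsilon$ is $n$-connected, and $X_\epsilon$ is a Calabi-Yau $n$-fold. The $2^k$ manifolds $X_\epsilon$ are diffeomorphic.*

Proof: We use the following case of the Lefschetz theorem with large fibres ([4], II, 1.1). Let $\phi$ be a morphism from a projective manifold of dimension $n+1$ to a projective space. Suppose that for each $d$, the union of the $d$-dimensional components of fibres has codimension at least $d$. Then the inclusion of the inverse image of a general hyperplane is $n$-connected.

Let $\phi$ be given by $|-K_{W_\epsilon}|$, and let $Z$ be an irreducible subvariety of dimension $d$ in a fibre. Every $|A_i|$ and every $|\eta_i|$ maps $Z$ to a point. Since $L$ is ample, at least $d$ of the $2k$ pencils $|f_i|$, $|b_i|$ are non-constant on $Z$.

If $|f_i|$ is non-constant on $Z$, then every section of $A_i-f_i=\xi_i$ vanishes on $Z$. Hence $\epsilon_i=1$ and $Z\subseteq G_i$. If $|b_i|$ is non-constant on $Z$, then the natural section of $\eta_i-b_i$ vanishes on $Z$. Hence $Z$ lies over a fixed section of the $i$th $\mathbf P^1$-bundle. These conditions concern different factors or different stages of the tower, so their codimensions add. Thus $Z$ lies in one of finitely many subvarieties of codimension at least $d$, and the theorem applies.

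In particular $X_\epsilon$ is simply connected. Lemma 1.2 (i) gives $h^p(\mathcal O_{W_\epsilon})=0$ for $p>0$. Serre duality and the sequence
$$0\to\mathcal O(K_{W_\epsilon})\to\mathcal O_{W_\epsilon}\to\mathcal O_{X_\epsilon}\to0$$
then give $h^p(\mathcal O_{X_\epsilon})=0$ for $0<p<n$. By adjunction $K_{X_\epsilon}=0$.

The diffeomorphism of Lemma 1.2 (iii) preserves $b$, so the products of such diffeomorphisms lift to each stage of the tower. We obtain diffeomorphisms among all the $W_\epsilon$ which preserve the orientation, the classes named above and the Chern classes. This gives conditions (ii) and (iii) of Lemma 1.1.

For (iv), choose local coordinates centred at a general point of $W_\epsilon$ as follows. Take $w_{i1},\dots,w_{i4}$ to be ratios of sections of $A_i$, take $w_{i5}$ to be a ratio of sections of $\eta_i$, and take $v_1,\dots,v_m$ to be ratios of sections of $\eta_0$. Within each group use a common denominator. Since $m\ge7$, the formula for $-K_{W_\epsilon}$ shows that
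$$v_1^3+v_2^7+v_3^2+\cdots+v_m^2+\sum_{r=1}^5\sum_{i<j}w_{ir}w_{jr}$$
is a local equation of an anticanonical divisor. The form $\sum_{i<j}w_iw_j$ is non-degenerate for $k\ge2$, so this singularity is of type $(*)$. Now apply Lemma 1.1. $\bullet$

By Lemma 2.1 we may identify every $H^2(X_\epsilon)$ with one lattice $H$, having the basis
$$\eta_0,\qquad \xi_i,\ f_i,\ b_i,\ \eta_i\quad(1\le i\le k).$$
Define $\beta_i\in H_2(X_\epsilon)$ by $\xi_i\cdot\beta_i=-1$ and $f_i\cdot\beta_i=1$, with degree zero on the other basis elements.

For $\beta\in H_2(X_\epsilon)$, let $GW(\beta)\in H_{2n-4}(X_\epsilon,\mathbf Q)$ be the genus zero, one-point Gromov-Witten class. This is the push-forward under evaluation of the virtual class of $\overline M_{0,1}(X_\epsilon,\beta)$. It depends only on the symplectic deformation class of a Kähler form ([7], [10]), and it vanishes if $\beta$ is not effective.

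**Lemma 2.2.** *If $\epsilon_i=0$, then $GW(\beta_i)=GW(-\beta_i)=0$. If $\epsilon_i=1$, then $GW(\beta_i)\ne0$.*

Proof: If $\epsilon_i=0$, then $\xi_i$ and $f_i$ are both nef, so neither $\beta_i$ nor $-\beta_i$ is effective.

Suppose $\epsilon_i=1$. The bundles in the tower do not involve $\xi_i$ or $f_i$, so $G_i=C\times G'$ for a projective manifold $G'$ of dimension $n-2$. We have $L\cdot\beta_i=1$, so an unpointed genus zero stable map of class $\beta_i$ has a single component. This component is contracted by $\phi$ and has degree one on $f_i$. By the proof of Lemma 2.1 it lies in $G_i$, and its degrees show that it is one of the curves $C\times\{p\}$.

The restriction of $-K_{W_\epsilon}$ to $G_i$ is pulled back from a non-trivial base-point-free class on $G'$. So $X_\epsilon$ meets $G_i$ transversally in $C\times D$, where $D\subseteq G'$ is non-empty and non-singular of dimension $n-3$.

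The normal bundle of $C\times\mathbf P^1$ in $R_1$ restricts on $C$ to $\mathcal O(-1)^{\oplus2}\oplus\mathcal O(-2)$, with the summands corresponding to $y_1,y',z$. The term $x^2z$ in the equation of $N_1$ maps the last summand isomorphically to $\mathcal O(N_1)|_C$. Hence the normal bundle of $G_i$ restricts to $\mathcal O(-1)^{\oplus2}$ on $C$. So the normal bundle of $C\times\{p\}$ in $X_\epsilon$ is an extension of $\mathcal O(-1)^{\oplus2}$ by $\mathcal O^{\oplus(n-3)}$, and it has no $H^1$.

The moduli space is therefore $D$, and it is unobstructed. Thus $GW(\beta_i)=[C\times D]\ne0$. $\bullet$

**Theorem 2.3.** *Let $k\ge3$ and $n\ge5k+6$. Any two of the $2^k$ Calabi-Yau $n$-folds $X_\epsilon$ are diffeomorphic, by a diffeomorphism preserving the orientation, the Chern classes and the ample class $L$. If $\epsilon\ne\delta$, then no diffeomorphism $X_\epsilon\to X_\delta$ pulls back a Kähler form to a form which can be joined to a Kähler form through symplectic forms. In particular, $X_\epsilon$ and $X_\delta$ are not deformation equivalent through Kähler manifolds.*

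Proof: We need to know how a diffeomorphism can act on $H$.

**Lemma 2.4.** *Every diffeomorphism $X_\epsilon\to X_\delta$ acts on $H$ as $\pm1$.*

Proof: Let $\psi$ be the induced automorphism of $H$. Let $I_d\subseteq S^dH_{\mathbf Q}$ be the space of relations of degree $d$ in $H^*(X_\epsilon,\mathbf Q)$. For $d\le3$ these are the relations which hold on $W_\epsilon$, by Lemma 2.1. So by Lemma 1.2 (ii),
$$I_2=\langle f_i^2,\ b_i^2,\ \lambda_i\mu_i\rangle,\qquad I_3=I_2\cdot H_{\mathbf Q}+\langle\rho_i\rangle,\qquad\rho_i=\xi_i(\xi_i-b_i)(3\xi_i-f_i).$$
These spaces do not depend on $\epsilon$, and $\psi$ preserves them.

*Step 1: the quadrics of low rank.* Let $q\in I_2$ involve some $\lambda_i\mu_i$, and let $p$ be the least such index. After scaling, $q=\lambda_p\mu_p+q'$, where $q'$ does not involve $\eta_{p-1}$. Use $\lambda_p,\mu_p$ as basis elements in place of $\eta_p,\eta_{p-1}$. Then we see that
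$$\operatorname{rank}q=2+\operatorname{rank}q'',$$
where $q''$ is obtained from $q'$ by substituting $b_p$ for $\eta_p$.

Suppose $q''=0$. Then $q'$ involves no $\lambda_j\mu_j$, since the largest such $j$ would contribute a term $\eta_j^2$. It follows that $q'=q''=0$.

Let $J\subseteq H_{\mathbf Q}$ be the span of all the $f_i$ and $b_i$. We have shown that, up to scalars, the elements of rank one in $I_2$ are the $f_i^2$ and $b_i^2$, and the elements of rank two not in $S^2J$ are the $\lambda_i\mu_i$. So $\psi$ permutes the vectors $\pm f_i,\pm b_i$, and it permutes the sets $\{\pm\lambda_i,\pm\mu_i\}$.

*Step 2: the order of the stages.* For $2\le j\le k$ we have
$$\lambda_j-\mu_j-\lambda_{j-1}=b_{j-1}-b_j\in J.\tag{$***$}$$
Fix $i<k$, and consider the vectors $\lambda_j,\mu_j$ with $j\ge i$, modulo $J$. Only $\mu_i$ involves $\eta_{i-1}$, and each of the others occurs in a relation $(***)$ with $j>i$. So $\mu_i$ is the only one which is not in the span of the rest. By induction on $i$, we get $\psi(\mu_i)=\pm\mu_i$ and $\psi(\lambda_i)=\pm\lambda_i$ for $i<k$. Hence $\psi$ also preserves $\{\pm\lambda_k,\pm\mu_k\}$.

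The span of $\lambda_{j-1},\lambda_j,\mu_j$ is now preserved, and it meets $J$ in the line through $b_{j-1}-b_j$. Thus $\psi(b_{j-1}-b_j)=\pm(b_{j-1}-b_j)$ for all $j$. Since $k\ge3$, this implies that $\psi(b_i)=\pm b_i$, with the same sign for all $i$.

Replacing $\psi$ by $-\psi$ if necessary, we assume that $\psi(b_i)=b_i$. Then $\psi$ permutes the $\pm f_i$. It also preserves the span $H'$ of the $b_i,\lambda_i,\mu_i$, which is the span of $b_1,\dots,b_k,\eta_0,\dots,\eta_k$.

*Step 3: the fourfolds.* Modulo $H'$, the space $I_3$ is spanned by the multiples of the $f_i^2$ and by the cubics $\xi_i^2(3\xi_i-f_i)$. Suppose the cube of $\sum(a_i\xi_i+c_if_i)$ lies in this space, and that $a_p\ne0$. The coefficients of $\xi_p^2\xi_j$ and $\xi_p^2f_j$ show that $a_j=c_j=0$ for $j\ne p$. The coefficients of $\xi_p^3$ and $\xi_p^2f_p$ then give $a_p=-9c_p$.

So $\psi$ permutes the vectors $\pm(9\xi_i-f_i)$ modulo $H'$. The sum of $9\xi_i-f_i$ and $f_i$ is divisible by $9$, and so is its image. Therefore, for each $i$,
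$$\psi(f_i)=\sigma f_p,\qquad\psi(\xi_i)=\sigma(\xi_p+\gamma)$$
for some index $p$, some sign $\sigma$ and some $\gamma\in H'$. It follows that
$$\sigma\psi(\rho_i)=(\xi_p+\gamma)(\xi_p+\gamma-\sigma b_i)(3\xi_p+3\gamma-f_p)\in I_3.$$

Work modulo the ideal generated by $S^2H'$ and the $f_j^2$, which contains $I_2$. This cubic is then a linear combination of the $\rho_j$, and its terms not involving $H'$ show that it equals $\rho_p$. Comparing the terms in $\xi_p^2H'$ and in $\xi_pf_pH'$ gives
$$9\gamma-3\sigma b_i=-3b_p,\qquad2\gamma-\sigma b_i=-b_p.$$
Hence $\gamma=0$, $p=i$ and $\sigma=1$. So $\psi$ fixes every $\xi_i$ and $f_i$.

*Step 4: the ends of the tower.* By Step 2 and $(***)$, $\psi$ fixes $\lambda_1,\dots,\lambda_{k-1}$, as well as $\mu_2,\dots,\mu_{k-1}$ and $\lambda_k-\mu_k$. It multiplies each of $\mu_1$ and $\lambda_k+\mu_k$ by a sign. Write
$$-K_{W_\epsilon}=\sum A_i+\kappa,\qquad\kappa=(m+1)\eta_0+\sum(b_i+\lambda_i+\mu_i)\in H'.$$
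The first Pontryagin class
$$p_1(X_\epsilon)=\sum p_1(N_{\epsilon_i})+(m+1)\eta_0^2+\sum(\lambda_i^2+\mu_i^2)-\Bigl(\sum A_i+\kappa\Bigr)^2$$
is an element of $S^2H_{\mathbf Q}/I_2$ which is independent of $\epsilon$ and is fixed by $\psi$.

No element of $I_2$ involves $\xi_1$, so the part of $p_1(X_\epsilon)$ lying in $\xi_1H'$ is well defined. It equals $\xi_1(cb_1-2\kappa)$ for a constant $c$. Thus $\psi(\kappa)=\kappa$. Since $\eta_0=\lambda_1+b_1-\mu_1$, the class $\kappa$ is the sum of $-m\mu_1+(\lambda_k+\mu_k)$ and of classes already known to be fixed. Both remaining signs are therefore positive, and $\psi$ is the identity. $\bullet$

We return to Theorem 2.3. Lemma 2.1 gives a diffeomorphism $X_\epsilon\to X_\delta$. By Lemma 2.4, after composing with complex conjugation if necessary, it acts as the identity on $H$. It then preserves $L$, and hence the orientation. It also preserves the Chern classes, since these are given by polynomials in the basis of $H$ which do not depend on $\epsilon$.

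Now let $\epsilon\ne\delta$. By symmetry we may assume that $\epsilon_i=1$ and $\delta_i=0$ for some $i$. By Lemma 2.4, every diffeomorphism $X_\epsilon\to X_\delta$ takes $\beta_i$ to $\pm\beta_i$. If it matched the symplectic deformation classes, it would take $GW(\beta_i)$ to $GW(\pm\beta_i)$. By Lemma 2.2 the first class is non-zero and the second is zero, so this is impossible.

Finally, a smooth family of compact Kähler manifolds carries, locally on the base, a continuous family of Kähler forms, and the Kähler forms on any one fibre form a convex set. So a deformation equivalence through Kähler manifolds would give a diffeomorphism matching the symplectic deformation classes. $\bullet$

## Bibliography

[1] Arnold, V. I., Gusein-Zade, S. M., and Varchenko, A. N., *Singularities of Differentiable Maps, Volume II,* Birkhäuser 1988.

[2] Beauville, A., "Variétés Kähleriennes dont la première classe de Chern est nulle," *J. Differential Geom.,* **18**, (1983) 755–782.

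[3] Bini, G., and Iacono, D., "Diffeomorphism Classes of Calabi-Yau Varieties," arXiv:1612.04311.

[4] Goresky, M., and MacPherson, R., *Stratified Morse Theory,* Springer-Verlag 1988.

[5] Gross, M., "The Deformation Space of Calabi-Yau $n$-folds with Canonical Singularities Can Be Obstructed," preprint, 1994; in *Mirror Symmetry II,* Amer. Math. Soc. and Int. Press, 1997.

[6] Kreck, M., "Surgery and Duality," *Ann. of Math.,* **149**, (1999) 707–754.

[7] Li, J., and Tian, G., "Comparison of Algebraic and Symplectic Gromov-Witten Invariants," *Asian J. Math.,* **3**, (1999) 689–728.

[8] Libgober, A., and Wood, J., "Remarks on Moduli Spaces of Complete Intersections," *Contemp. Math.,* **58**, Part I, (1986) 183–194.

[9] Manetti, M., "On the Moduli Space of Diffeomorphic Algebraic Surfaces," *Invent. Math.,* **143**, (2001) 29–76.

[10] McDuff, D., and Salamon, D., *$J$-holomorphic Curves and Symplectic Topology,* second edition, Amer. Math. Soc. 2012.

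[11] Ruan, Y., "Topological Sigma Model and Donaldson-type Invariants in Gromov Theory," *Duke Math. J.,* **83**, (1996) 461–500.

[12] Wall, C. T. C., "Classification Problems in Differential Topology V: On Certain 6-manifolds," *Invent. Math.,* **1**, (1966) 355–374.

[13] Yotsutani, N., "Diffeomorphism Classes of the Doubling Calabi-Yau Threefolds with Picard Number Two," arXiv:2101.11841.
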